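\documentclass[a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\lambda}
\newcommand{\norm}[1]{\lVert #1\rVert_\lambda}
\newcommand{\dnorm}[1]{\lVert #1\rVert_*}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\nH}{\nu_{\mathrm H}}
\newcommand{\nE}{\nu_{\mathrm E}}

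\begin{document}

\title{A short proof of sharp stability for mixed bubbles\\ on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wei, Yan and Yang recently found the sharp rate at which the residual of the critical Poincar\'e--Sobolev equation controls the distance to the sum of a hyperbolic bubble and a projected Euclidean bubble. We give a short proof of their theorem in every dimension $n\ge4$, for the whole range of the spectral parameter and for all positions of the centers. One classical upper bound for the Green kernel replaces the asymptotic expansions and boundary estimates of the original argument. The linear theory uses only the nondegeneracy of the two profiles. We also recover the optimality of the rates.
\end{abstract}

\noindent\textbf{Keywords}: Poincar\'e--Sobolev equation, quantitative stability, Green kernel.

\smallskip
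\noindent\textbf{MSC2020}: 35B35, 35B33, 35J61.

\section{Introduction and main results}

This note concerns approximate solutions of
\begin{equation}\label{eq:main}
-\Delta_{\HH^n}u-\lambda u=|u|^{p-1}u,\qquad p=2^*-1=\frac{n+2}{n-2},
\end{equation}
on hyperbolic space $(\HH^n,g)$. We fix throughout
\begin{equation}\label{eq:range}
n\ge4,\qquad \frac{n(n-2)}4<\lambda<\frac{(n-1)^2}4 .
\end{equation}
Let $H^1_\lambda$ be the real space $H^1(\HH^n)$ with the equivalent inner product
\[
\ip uv=\int_{\HH^n}\bigl(\langle\nabla_gu,\nabla_gv\rangle_g-\lambda uv\bigr)\,dv_g,
\]
and let $\dnorm{\cdot}$ be the dual norm. The residual and its size are
\[
\cR(u)=P_\lambda u-|u|^{p-1}u,\qquad \Gamma(u)=\dnorm{\cR(u)},\qquad\text{where }P_\lambda=-\Delta_{\HH^n}-\lambda .
\]

Two kinds of profile occur. By Mancini and Sandeep \cite{MS}, the positive solutions of \eqref{eq:main} in $H^1_\lambda$ are the functions $H_z=\Phi(d_g(\cdot,z))$, $z\in\HH^n$, for a single smooth, strictly decreasing $\Phi$. The Aubin--Talenti bubbles
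\[
U_\delta(x)=\kappa_n\Bigl(\frac{\delta}{\delta^2+|x|^2}\Bigr)^m,\qquad m=\frac{n-2}2,\qquad \kappa_n=[n(n-2)]^{m/2},
\]
solve $-\Delta U_\delta=U_\delta^p$ in $\RR^n$. Bhakta and Sandeep \cite{BS} showed that both kinds can appear in one Palais--Smale sequence.

In $\RR^n$, estimates of the distance by the residual are due to Ciraolo, Figalli and Maggi \cite{CFM} for one bubble, and to Figalli and Glaudo \cite{FG} and Deng, Sun and Wei \cite{DSW} for several. Bubbles on a nonzero background were treated by Chen and Kim \cite{CK} on closed manifolds and by Chen, Kim and Wei \cite{CKW} on bounded domains. In $\HH^n$, Bhakta, Ganguly, Karmakar and Mazumdar \cite{BGKM1,BGKM2} studied configurations of hyperbolic profiles only; see also \cite{LSW} for the stability constant of the associated inequality. The case of one profile of each kind was settled by Wei, Yan and Yang \cite{WYY}. Theirs is the only proof we know.

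To state their result, use the ball model $\BB^n$ with $g=\varrho^2dx^2$ and $\varrho=2/(1-|x|^2)$. The projected bubble of scale $\eps$ centered at the origin is
\[
B_{0,\eps}=P_\lambda^{-1}\bigl[(\varrho^{-m}U_{\delta})^p\bigr]\in H^1_\lambda,\qquad \delta=\eps/2 .
\]
It is radial, and $B_{\xi,\eps}$ denotes its image under an isometry taking $0$ to $\xi$. For $\theta=(z,\eps,\xi)$ write $H=H_z$, $B=B_{\xi,\eps}$ and $\cD=\eps\partial_\eps=\delta\partial_\delta$, and put
\begin{gather*}
\cK_\theta=\operatorname{span}\{H,\ \partial_{z_j}H,\ B,\ \cD B,\ \partial_{\xi_j}B:\ 1\le j\le n\},\\
\cM(\eps_0)=\{H_z+B_{\xi,\eps}:\ z,\xi\in\HH^n,\ 0<\eps<\eps_0\},\\
s(\eps)=-\langle\cR(B),\cD B\rangle,\qquad I(\eps,d_g(z,\xi))=\int_{\HH^n}HB^p\,dv_g .
\end{gather*}
Finally, let $\Psi_6(t)=t\sqrt{\log(2/t)}$, and $\Psi_n(t)=t$ for $n\ne6$.

\begin{theorem}[{\cite[Theorem 1.1]{WYY}}]\label{thm:main}
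Under \eqref{eq:range}, one can find positive constants $\eps_0,\eta_0,C$, determined by $n$ and $\lambda$, with the following property. Suppose that $u\in H^1_\lambda$, $z_*,\xi_*\in\HH^n$, and
\[
\norm{u-H_{z_*}-B_{\xi_*,\eps_*}}<\eta_0,\qquad 0<\eps_*<\eps_0/2 .
\]
Then $0<\Gamma(u)<1$, and for some $\theta=(z,\eps,\xi)$ with $0<\eps<\eps_0$ we have
\begin{gather}
u=\nH H_z+\nE B_{\xi,\eps}+\rho,\qquad \rho\perp_\lambda\cK_\theta,\label{eq:dec}\\
|\nH-1|+|\nE-1|+s(\eps)+I(\eps,d_g(z,\xi))\le C\,\Gamma(u),\label{eq:T1}\\
\norm\rho+\dist_{H^1_\lambda}(u,\cM(\eps_0))\le C\,\Psi_n(\Gamma(u)).\label{eq:T2}
\end{gather}
\end{theorem}

We also reprove two complements from \cite{WYY}: $s(\eps)>0$ for small $\eps$ (Proposition~\ref{prop:s}), and the rate $\Psi_n$ is optimal (Proposition~\ref{prop:sharp}). The global results of \cite{WYY} combine Theorem~\ref{thm:main} with qualitative compactness, and we do not revisit them.

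The outline is that of \cite{WYY} and, before it, of \cite{FG,DSW,CKW}: decompose $u$, invert the linearized operator, and test against the scale derivative. Three changes make the proof short.
\begin{enumerate}
\item In the ball, the Green kernel is at most $C|x-y|^{2-n}e^{-\alpha d_g(x,y)}$ for a certain $\alpha>0$. Dropping the exponential bounds the projection error by the Newtonian potential of $U_\delta$. This gives the size of $\cR(B)$ and the asymptotics of $s(\eps)$ in all dimensions at once, without expanding the energy.
\item In dimensions four and five, one interaction term must be estimated sharply as the centers separate. Keeping the exponential reduces this estimate to the triangle inequality for $d_g$. No boundary integral has to be computed.
\item The parameters are chosen by minimization, and the linear estimate is proved for the whole difference $u-H-B$. This removes the need for second parameter derivatives, norm estimates for the center derivatives, and spectral gaps.
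\end{enumerate}

Several of the devices are borrowed. The inequality in the second item is of the same type as the $3G$ inequality \cite{CFZ}. Choosing parameters by minimization goes back to Bahri and Coron \cite{BC}, and proving linear estimates by blow-up is standard in finite-dimensional reduction; see for instance \cite{MP}. The use of Hardy's inequality when $n=6$, and the example showing sharpness in that dimension, come from \cite{WYY}. No result of \cite{WYY} is assumed. Besides the Sobolev, Hardy and Hardy--Littlewood--Sobolev inequalities, we quote the formula for the Green kernel, the decay of $\Phi$, and the nondegeneracy of the two profiles. Each is stated where it is first needed.

Section~\ref{sec:proj} treats the projected bubble and Section~\ref{sec:int} its interaction with $H$. Section~\ref{sec:stab} contains the proofs of stability and sharpness.

We write $f\lesssim g$ for $f\le Cg$ with $C=C(n,\lambda)$, and $f\sim g$ if $f\lesssim g\lesssim f$. The scale $\delta=\eps/2$ is always small. In Sections~\ref{sec:proj} and~\ref{sec:int}, $o(\cdot)$ refers to $\delta\to0$ and is uniform in the centers.

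\section{The projected Euclidean bubble}\label{sec:proj}

\subsection{Conformal covariance and the Green kernel}

Put
\[
\mu=\lambda-\frac{n(n-2)}4\in(0,\tfrac14),\quad \alpha=\tfrac12+\sqrt{\tfrac14-\mu}\in(\tfrac12,1),\quad V=\mu\varrho^2,\quad \cP=-\Delta-V .
\]
Conformal covariance reads $P_\lambda(\varrho^{-m}v)=\varrho^{-m-2}\cP v$. From now on we replace each function $u$ on $\HH^n$ by its representative $\varrho^mu$ on $\BB^n$, keeping the same letter. Then $H^1_\lambda$ becomes $H^1_0(\BB^n)$ and $\cR(u)=\cP u-|u|^{p-1}u$. Since the spectrum of $-\Delta_{\HH^n}$ starts at $(n-1)^2/4$,
\[
(1-4\mu)\|\nabla u\|_2^2\le\norm u^2=\int(|\nabla u|^2-Vu^2)\le\|\nabla u\|_2^2 .
\]
Integrals and Lebesgue norms are taken over $\BB^n$ with respect to $dx$, unless another domain is shown. With $q=2n/(n+2)$ we have $\dnorm f\lesssim\|f\|_q$. Also, $|f|\le g$ implies $\dnorm f\le\dnorm g$.

An isometry lets us center the ball at any point of $\HH^n$. This choice does not affect energy inner products, dual norms, or integrals that are homogeneous of degree $2^*=pq$ in the representatives.

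The operator $P_\lambda^{-1}$ has the kernel $G(d_g(x,y))$, where, for a constant $c>0$,
\[
G(r)=c\,(\sinh r)^{2-n}\int_0^\pi(\cosh r+\cos t)^{m-\alpha}(\sin t)^{2\alpha-1}\,dt .
\]
This is the classical Legendre function formula; see \cite[Section 3]{LY} and the references there. As $m>\alpha$, it gives $0<G(r)\lesssim(\sinh\frac r2)^{2-n}e^{-\alpha r}$, a bound also contained in \cite[Theorem 4.2.2]{AJ}. The kernel of $\cP^{-1}$ is $\cG(x,y)=\varrho(x)^m\varrho(y)^mG(d_g(x,y))$, and
\begin{equation}\label{eq:dist}
4\sinh^2\bigl(\tfrac12d_g(x,y)\bigr)=\varrho(x)\varrho(y)|x-y|^2 .
\end{equation}
Therefore
\begin{equation}\label{eq:G}
0<\cG(x,y)\lesssim|x-y|^{2-n}e^{-\alpha d_g(x,y)}\le|x-y|^{2-n}.
\end{equation}

\subsection{The projection error and the dilation pairing}

Center the ball at $\xi$ and write $U=U_\delta$. A dot stands for $\cD$, and $Z=\dot B$. Thus
\[
\cP B=U^p,\qquad \cP Z=\cD(U^p)=pU^{p-1}\dot U,\qquad |\dot U|\le mU,\qquad \norm B+\norm Z\lesssim1 .
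\]
Since $U\sim\delta^m(\delta+|x|)^{2-n}$, for fixed $b>0$ we have
\begin{equation}\label{eq:Ub}
\int U^b\sim
\begin{cases}
\delta^{mb},&b<n/(n-2),\\
\delta^{n/2}\log(1/\delta),&b=n/(n-2),\\
\delta^{n-mb},&b>n/(n-2).
\end{cases}
\end{equation}
In particular, the mass
\[
\omega=\int U^2
\]
is comparable to $\delta^2\log(1/\delta)$ for $n=4$ and to $\delta^2$ for $n\ge5$. Moreover,
\begin{equation}\label{eq:small}
\delta^{n-2}+\|U\|_q^2+\int|x|^2U^2=o(\omega).
\end{equation}
For the first two terms this follows from \eqref{eq:Ub}. The third is at most $t^2\omega+C_t\delta^{n-2}$ for every $t\in(0,1)$.

\begin{lemma}\label{lem:B}
Let $E(x)=\int|x-y|^{2-n}U(y)\,dy$. Then
\begin{gather}
0<B\lesssim U,\qquad |Z|\lesssim B,\qquad |B-U|+|Z-\dot U|\lesssim E,\label{eq:B}\\
\|E\|_{2^*}\lesssim\|U\|_q,\qquad E\lesssim\omega\,\delta^{m-2}(\delta+|x|)^{4-n}.\label{eq:E}
\end{gather}
\end{lemma}

\begin{proof}
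By \eqref{eq:G},
\[
0<B(x)\lesssim\int_{\RR^n}|x-y|^{2-n}U(y)^p\,dy\sim U(x).
\]
Since $\cG>0$ and $|\cD(U^p)|\le pmU^p$, we also have $|Z|\le pmB$.

Fix $\chi\in C_c^\infty(\BB^n)$ with $0\le\chi\le1$ and $\chi=1$ for $|x|\le\frac12$. Put $F=U^p-\cP(\chi U)$, so that
\begin{equation}\label{eq:split}
B-U=\cP^{-1}F-(1-\chi)U .
\end{equation}
For $|x|\le\frac12$ we have $F=VU$. Elsewhere $F$ and $\dot F$ are $O(\delta^m)$, while $U\sim\delta^m$. Hence, on the whole ball,
\begin{equation}\label{eq:F}
|F|+|\dot F|\lesssim U,\qquad F=4\mu U+O(|x|^2U).
\end{equation}
Apply \eqref{eq:G} to \eqref{eq:split} and to its scale derivative. Since $(1-\chi)U\lesssim\delta^m\lesssim E$, we obtain the last bound in \eqref{eq:B}.

The first bound in \eqref{eq:E} is the Hardy--Littlewood--Sobolev inequality. For the second, Newton's theorem for radial densities gives
\[
E(x)\lesssim\delta^m\int_0^1\max\{|x|,t\}^{2-n}(\delta+t)^{2-n}t^{n-1}\,dt .
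\]
This is $O(\delta\log(1/\delta))$ if $n=4$, and $O(\delta^m(\delta+|x|)^{4-n})$ if $n\ge5$.
\end{proof}

The ratio $B/U$ is bounded, and $|t^a-1|\lesssim|t-1|$ on bounded subsets of $[0,\infty)$ for each fixed $a>0$. The lemma therefore yields
\begin{equation}\label{eq:UE}
|B^p-U^p|+|B^{p-1}Z-U^{p-1}\dot U|\lesssim U^{p-1}E\lesssim\frac{\omega\,\delta^m}{(\delta+|x|)^n},
\qquad \|U^{p-1}E\|_q\lesssim\omega .
\end{equation}

\begin{proposition}\label{prop:s}
We have $s(\eps)=4\mu\omega+o(\omega)$. In particular, $s(\eps)>0$ for small $\eps$.
\end{proposition}

\begin{proof}
By definition, $s=\int(B^p-U^p)Z$. Since $B/U$ is bounded, Taylor's formula gives
\[
B^p-U^p=pU^{p-1}(B-U)+O(U^{p-2}E^2).
\]
Using $|Z|\lesssim U$ and $Z=\dot U+O(E)$, we get
\[
s=\int\cD(U^p)\,(B-U)+O\Bigl(\int U^{p-1}E^2\Bigr).
\]
The error is $O(\|U^{p-1}E\|_q\|E\|_{2^*})=o(\omega)$. Now insert \eqref{eq:split}. The term $(1-\chi)U$ contributes $O(\delta^n)$. The operator $\cP^{-1}$ is symmetric and maps $\cD(U^p)$ to $Z$, so \eqref{eq:F} gives
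\[
s=\int FZ+o(\omega)=4\mu\int U\dot U+O\Bigl(\int UE+\int|x|^2U^2\Bigr)+o(\omega).
\]
Here $\int UE\lesssim\|U\|_q^2$, so the errors are $o(\omega)$ by \eqref{eq:small}. Finally, differentiating $\omega=\delta^2\int_{|y|<1/\delta}U_1^2\,dy$ shows that $\int U\dot U=\frac12\dot\omega=\omega+O(\delta^{n-2})$.
\end{proof}

\section{Mixed interactions}\label{sec:int}

\subsection{Hyperbolic decay and product estimates}

The hyperbolic profile satisfies
\begin{equation}\label{eq:Phi}
\Phi(r)\sim e^{-(m+\alpha)r},\qquad |\Phi'(r)|\lesssim\Phi(r)\qquad(r\ge0).
\end{equation}
The two-sided bound is due to Bandle and Kabeya \cite[Lemma 2.3]{BK}, who sharpened \cite[Lemma 3.4]{MS}. The derivative bound follows from it by interior estimates on unit balls.

With the ball still centered at $\xi$, let
\[
h=H(0)=2^m\Phi(d_g(z,\xi))\lesssim1,\qquad \sigma=\omega+h\delta^m .
\]
The number $\sigma$ is the quantity that the residual will control. It tends to zero with $\delta$, and $\sigma\sim\delta^2$ for $n\ge6$. By \eqref{eq:Phi},
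\begin{equation}\label{eq:H}
H\lesssim h\quad\text{and}\quad|H-h|\lesssim h|x|\qquad\text{for }|x|\le\tfrac12 .
\end{equation}
For $|x|>\frac12$ we use only $U\lesssim\delta^m$ and $\|H\|_{2^*}\lesssim1$. Thus
\begin{equation}\label{eq:HU}
\int H^aU^b\lesssim h^a\int U^b+\delta^{mb}\qquad(0<a\le2^*,\ b>0).
\end{equation}
In particular,
\begin{equation}\label{eq:Q}
0<I=\int HB^p\lesssim\int HU^p=\ip HB\lesssim\sigma .
\end{equation}

Just one product is not covered by \eqref{eq:HU}. It lives near $z$, which may be arbitrarily far from $\xi$.

\begin{lemma}\label{lem:far}
If $n=4,5$, then $\|H^{p-1}B\|_q\lesssim\ip HB$.
\end{lemma}

\begin{proof}
Both sides are independent of the center of the ball, so we center it at $z$. Since $\varrho(x)\sim e^{d_g(0,x)}$, \eqref{eq:Phi} becomes $H(x)\sim e^{-\alpha d_g(0,x)}$. By \eqref{eq:G} and the triangle inequality,
\[
H(x)\,\cG(x,y)\lesssim|x-y|^{2-n}e^{-\alpha(d_g(0,x)+d_g(x,y))}\lesssim|x-y|^{2-n}H(y).
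\]
Let $f=\cP B\ge0$. As $H$ is bounded and $p>2$,
\[
H(x)^{p-1}B(x)\lesssim H(x)B(x)\lesssim\int|x-y|^{2-n}H(y)f(y)\,dy .
\]
For $n\le5$ we have $(n-2)q<n$, so $|\cdot-y|^{2-n}$ is bounded in $L^q(\BB^n)$ uniformly in $y$. Minkowski's inequality gives $\|H^{p-1}B\|_q\lesssim\int Hf=\ip HB$.
\end{proof}

\subsection{Residual estimates}

Center the ball at $\xi$ again, and define
\[
\Sigma=H+B,\qquad L=\cP-p\Sigma^{p-1},\qquad M=\Sigma^p-H^p-B^p,\qquad \Theta=U^{p-1}E+M .
\]
Let $\Lambda=\sqrt{\log(1/\delta)}$ if $n=6$, and $\Lambda=1$ otherwise. By homogeneity, it suffices to check the following bounds as $H/B\to0$ and $H/B\to\infty$:
\begin{equation}\label{eq:M}
\begin{cases}
|M-pHB^{p-1}|\lesssim H^{p-1}B,&n=4,5,\\
M=2HB,&n=6,\\
M\lesssim(HB)^{p/2},&n\ge7.
\end{cases}
\end{equation}
The single function $\Theta$ dominates all the errors we shall meet.

\begin{proposition}\label{prop:Theta}
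Pointwise in the ball,
\begin{equation}\label{eq:dom}
|\cR(\Sigma)|+|LZ|+|LH+(p-1)\cP H|+|LB+(p-1)\cP B|\lesssim\Theta .
\end{equation}
Moreover, $\dnorm\Theta\lesssim\sigma\Lambda$ and $\int\Theta\Sigma\lesssim\sigma$.
\end{proposition}

\begin{proof}
Write $M=M_H+M_B$, where
\[
M_H=(\Sigma^{p-1}-H^{p-1})H\ge0,\qquad M_B=(\Sigma^{p-1}-B^{p-1})B\ge0 .
\]
Then \eqref{eq:dom} follows from \eqref{eq:UE}, from $|Z|\lesssim B$, and from the identities
\begin{align*}
\cR(\Sigma)&=U^p-B^p-M,& LZ&=p(U^{p-1}\dot U-B^{p-1}Z)-pM_BZ/B,\\
LH+(p-1)\cP H&=-pM_H,& LB+(p-1)\cP B&=p(U^p-B^p)-pM_B .
\end{align*}
By \eqref{eq:UE}, the part $U^{p-1}E$ of $\Theta$ satisfies both remaining bounds. We estimate $M$ using \eqref{eq:M}, \eqref{eq:HU} and \eqref{eq:Ub}.

If $n=4,5$, then $(p-1)q>n/(n-2)$, so $\|HU^{p-1}\|_q\lesssim h\delta^m+\delta^2$. Together with Lemma~\ref{lem:far} and \eqref{eq:Q}, this gives $\|M\|_q\lesssim\sigma$.

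If $n\ge7$, then $\|M\|_q^q\lesssim\int(HU)^{n/(n-2)}\lesssim\delta^{n/2}\log(1/\delta)$. Hence
\begin{equation}\label{eq:M7}
\|M\|_q\lesssim\delta^{(n+2)/4}\log(1/\delta)=o(\omega).
\end{equation}
In both cases $\int M\Sigma\lesssim\sigma$ by H\"older's inequality.

If $n=6$, then $\int M\Sigma\lesssim\int(H^2U+HU^2)\lesssim\delta^2$. For $\phi\in H^1_0(\BB^6)$, split the integral at $|x|=\frac12$ and apply Hardy's inequality at the origin:
\[
\int M|\phi|\lesssim\bigl\||x|U\bigr\|_2\,\bigl\|\phi/|x|\bigr\|_2+\delta^2\|H\|_3\|\phi\|_3\lesssim\delta^2\Lambda\norm\phi .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:sign}
With $c_n=m\int_{\RR^n}U_1^p$, we have
\[
-\langle\cR(\Sigma),Z\rangle=4\mu\omega+c_nh\delta^m+o(\sigma)\gtrsim\sigma .
\]
\end{proposition}

\begin{proof}
The left side equals $s+\int MZ$. By Proposition~\ref{prop:s}, it is enough to show that
\[
\int MZ=c_nh\delta^m+o(\sigma).
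\]
For $n\ge7$, both $\int MZ$ and $h\delta^m$ are $o(\omega)$, the former by \eqref{eq:M7}.

Let $n\le6$. We first replace $M$ by $pHB^{p-1}$. This is exact for $n=6$. For $n=4,5$ we have $h^{p-1}\lesssim h$ and $\omega=o(\delta^m)$, so the error is bounded by a multiple of
\[
\int H^{p-1}U^2\lesssim h\omega+\delta^{n-2}=o(\sigma).
\]
Next we replace $pB^{p-1}Z$ by $\cD(U^p)$. By \eqref{eq:UE} and \eqref{eq:H}, the error is bounded by a multiple of
\[
\omega\delta^m\int H(\delta+|x|)^{-n}\lesssim\omega\delta^m\log(1/\delta)=o(\omega).
\]
Finally, $\int_{\RR^n}U^p=\delta^m\int_{\RR^n}U_1^p$ gives $\int_{\RR^n}\cD(U^p)=c_n\delta^m$. We also have $\int_{\RR^n}|x|U^p\lesssim\delta^{m+1}$, and $U^p\lesssim\delta^{m+2}|x|^{-n-2}$. Splitting at $|x|=\frac12$ and using \eqref{eq:H}, we find
\[
\int H\,\cD(U^p)=c_nh\delta^m+O(h\delta^{m+1}+\delta^{m+2})=c_nh\delta^m+o(\sigma).\qedhere
\]
\end{proof}

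\section{Local stability and sharpness}\label{sec:stab}

In this section we work along sequences of parameters with $\eps\to0$ and arbitrary centers. We suppress the index, discard finitely many terms, and pass to subsequences without comment.

\subsection{Orthogonal decomposition and the linear estimate}

We shall take limits in two ways.
\begin{itemize}
\item[(A)] Center the ball at $z$, so that $H$ is a fixed positive function. Since $\int H^pB=\ip HB\to0$, the bounded sequence $B$ tends to zero in $L^1_{\rm loc}$. Hence $B\to0$ weakly in $H^1_0$ and almost everywhere.
\item[(B)] Center the ball at $\xi$ and set $\hat f(y)=\delta^mf(\delta y)$, extended by zero to $\RR^n$. By Lemma~\ref{lem:B}, $\hat B\to U_1$ in $L^{2^*}(\RR^n)$. By \eqref{eq:H}, $\hat H\to0$ locally uniformly, and so does the rescaled potential $\delta^2V(\delta y)$.
\end{itemize}
In particular, $\norm B^2=\int U^pB\to\int_{\RR^n}U_1^{2^*}$. Since $\norm H$ is constant and $\ip HB\to0$, all real $a,b$ satisfy
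\begin{equation}\label{eq:Gram}
|a|+|b|\lesssim|\ip{aH+bB}H|+|\ip{aH+bB}B| .
\end{equation}

We also need the Euclidean bubble when $\xi$ is not the center of the ball. As a function on $\HH^n$, it equals $\kappa_n\delta^m[2\delta^2+2(1+\delta^2)\sinh^2(\frac12d_g(\cdot,\xi))]^{-m}$. By \eqref{eq:dist}, its representative is
\begin{equation}\label{eq:Uxi}
U_{\xi,\delta}(x)=\kappa_n\delta^m\Bigl(\delta^2(1-|x|^2)+\frac{1+\delta^2}{1-|\xi|^2}\,|x-\xi|^2\Bigr)^{-m},
\end{equation}
and $B_{\xi,\eps}=\cP^{-1}(U_{\xi,\delta}^p)$. By \eqref{eq:Uxi} and \eqref{eq:Phi}, the functions $U_{\xi,\delta}^p$ and $H_z^p$ are $C^1$ in their parameters with values in $L^q$. Applying $\cP^{-1}$ shows that $B$ and $H$ are $C^1$ with values in $H^1_0$. At $\xi=0$ we have $\partial_{\xi_j}U_{\xi,\delta}=-(1+\delta^2)\partial_jU$. So, in the ball centered at $\xi$, the condition $\rho\perp_\lambda\cK_\theta$ implies
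\begin{equation}\label{eq:orth}
\int U^{p-1}\dot U\rho=\int U^{p-1}(\partial_jU)\rho=0,\qquad1\le j\le n .
\end{equation}

\begin{lemma}\label{lem:dec}
Suppose that $\eps_*\to0$ and $\norm{u-H_{z_*}-B_{\xi_*,\eps_*}}\to0$. Then $u$ has a decomposition \eqref{eq:dec} with $\eps\le2\eps_*$ and $\norm{u-H_z-B_{\xi,\eps}}\to0$.
\end{lemma}

\begin{proof}
Minimize the norm of $\rho=u-\nH H_z-\nE B_{\xi,\eps}$ over the compact set
\[
\nH,\ \nE,\ \eps/\eps_*\in[\tfrac12,2],\qquad d_g(z,z_*)\le1,\qquad d_g(\xi,\xi_*)\le\eps_* .
\]
At a minimizer $\norm\rho\to0$, and hence
\begin{equation}\label{eq:diff}
\norm{\nH H_z+\nE B_{\xi,\eps}-H_{z_*}-B_{\xi_*,\eps_*}}\to0 .
\end{equation}
We may assume that $\nH\to a$, $\nE\to b$ and $\eps/\eps_*\to t$.

Center the ball at $z_*$ and let $z\to z_0$. By (A), both projected bubbles tend weakly to zero, so \eqref{eq:diff} gives $aH_{z_0}=H_0$. Comparing maximum values and maximum points on $\HH^n$ gives $a=1$ and $z_0=0$.

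Next center the ball at $\xi_*$ and rescale as in (B), with $\delta_*=\eps_*/2$. Since $|\xi|\le\delta_*$, we may assume that $\xi/\delta_*\to y_0$. The norm $\|B_{\xi,\eps}-U_{\xi,\delta}\|_{2^*}$ does not depend on the center of the ball, so it tends to zero. By \eqref{eq:Uxi}, the rescaled $U_{\xi,\delta}$ converges pointwise to $U_t(\cdot-y_0)$. Thus \eqref{eq:diff} gives $bU_t(\cdot-y_0)=U_1$, which forces $b=1$, $y_0=0$ and $t=1$.

The minimizer is therefore interior, and the first-order conditions say that $\rho\perp_\lambda\cK_\theta$. The last assertion follows from $\nH,\nE\to1$ and $\norm\rho\to0$.
\end{proof}

Both profiles are nondegenerate. Every solution $\phi\in H^1_0(\BB^n)$ of $\cP\phi=pH^{p-1}\phi$ is a linear combination of the $\partial_{z_j}H$ \cite[Theorem 1.1]{GS}. Every solution $\phi\in\dot H^1(\RR^n)$ of $-\Delta\phi=pU_1^{p-1}\phi$ is a linear combination of $\dot U_1=\cD U_\delta|_{\delta=1}$ and the $\partial_jU_1$ \cite{Rey,BE}.

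\begin{lemma}\label{lem:lin}
If $\eps\to0$ and $w=aH+bB+\rho$ with $\rho\perp_\lambda\cK_\theta$, then
\[
|a|+|b|+\norm\rho\lesssim\norm w\lesssim\dnorm{Lw}.
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:Gram}. If the second fails, there is a sequence with $\norm w=1$ and $\dnorm{Lw}\to0$. Along it, $a$ and $b$ are bounded.

In the limit (A), let $w\to w_0$ weakly and almost everywhere. The functions $\Sigma^{p-1}w$ are bounded in $L^q$ and converge almost everywhere, hence weakly, to $H^{p-1}w_0$. Thus $\cP w_0=pH^{p-1}w_0$. Since $\norm{H_z}$ is independent of $z$, we have $H\perp_\lambda\partial_{z_j}H$, and so
\[
\ip w{\partial_{z_j}H}=b\ip B{\partial_{z_j}H}\to0 .
\]
Nondegeneracy gives $w_0=0$. Then $w^2\weakto0$ in $L^{2^*/2}$, and $\int H^{p-1}w^2\to0$.

In the limit (B), let $\hat w\to w_1$ weakly in $\dot H^1(\RR^n)$ and almost everywhere. Testing the rescaled equation against $C_c^\infty(\RR^n)$ gives, in the same way, $-\Delta w_1=pU_1^{p-1}w_1$. Let $\phi$ be $\dot U_1$ or $\partial_jU_1$. Then $\int_{\RR^n}U_1^p\phi=0$, because dilations and translations preserve $\int_{\RR^n}U_1^{2^*}$. By \eqref{eq:orth} and (B),
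\[
\int_{\RR^n}U_1^{p-1}\phi\,\hat w=\int_{\RR^n}U_1^{p-1}\phi\,(a\hat H+b\hat B)\to0 .
\]
Nondegeneracy gives $w_1=0$, and so $\int U^{p-1}w^2=\int_{\RR^n}U_1^{p-1}\hat w^2\to0$.

Since $\Sigma^{p-1}\lesssim H^{p-1}+U^{p-1}$, we reach the contradiction
\[
1=\langle Lw,w\rangle+p\int\Sigma^{p-1}w^2\to0 .\qedhere
\]
\end{proof}

\subsection{Proof of the stability estimates and their optimality}

Let $\beta=\min\{p,2\}>1$. For $\norm w\le1$ we have
\begin{equation}\label{eq:exp}
\cR(\Sigma+w)=\cR(\Sigma)+Lw-N(w),\qquad \dnorm{N(w)}\lesssim\norm w^\beta .
\end{equation}
Indeed, the Taylor remainder $N(w)$ is $O(|w|^p)$ if $p\le2$, and $O(\Sigma^{p-2}w^2+|w|^p)$ if $p>2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails, then for each $k$ there is a counterexample with $\eps_0=\eta_0=1/k$ and $C=k$. Decompose this sequence by Lemma~\ref{lem:dec}, so that $\eps\le2\eps_*<\eps_0$. It suffices to establish the conclusions along a subsequence, with a fixed constant.

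Put $\Gamma=\Gamma(u)$ and
\[
w=u-\Sigma=(\nH-1)H+(\nE-1)B+\rho .
\]
Then $\norm w\to0$, and $\Gamma\to0$ by \eqref{eq:exp} and Proposition~\ref{prop:Theta}. Lemma~\ref{lem:lin} gives $\norm w\lesssim\Gamma+\sigma\Lambda+\norm w^\beta$, and hence
\begin{equation}\label{eq:w}
\norm w\lesssim\Gamma+\sigma\Lambda .
\end{equation}
We have $(\sigma\Lambda)^\beta=o(\sigma)$, since $\sigma\sim\delta^2$ in the only dimension where $\Lambda\ne1$. Therefore
\begin{equation}\label{eq:err}
\dnorm\Theta\norm w+\dnorm{N(w)}\lesssim(\Gamma+\sigma\Lambda)^\beta=o(\Gamma+\sigma).
\end{equation}

Test \eqref{eq:exp} against $Z$. By the symmetry of $L$ and \eqref{eq:dom}, $|\langle Lw,Z\rangle|\lesssim\dnorm\Theta\norm w$. Proposition~\ref{prop:sign} and \eqref{eq:err} then give $\sigma\lesssim\Gamma+o(\Gamma+\sigma)$, so that
\[
0<\sigma\lesssim\Gamma .
\]
Next test \eqref{eq:exp} against $\zeta\in\{H,B\}$. By Proposition~\ref{prop:Theta},
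\[
|\langle\cR(\Sigma),\zeta\rangle|\lesssim\sigma,\qquad \langle Lw,\zeta\rangle=(1-p)\ip w\zeta+O(\dnorm\Theta\norm w).
\]
Hence $|\ip w\zeta|\lesssim\Gamma$, and \eqref{eq:Gram} gives $|\nH-1|+|\nE-1|\lesssim\Gamma$. Since $0<s+I\lesssim\sigma$ by Proposition~\ref{prop:s} and \eqref{eq:Q}, this proves \eqref{eq:T1}.

Finally, $\sigma\Lambda\lesssim\Psi_n(\Gamma)$. For $n=6$ this holds because $\sigma\Lambda\sim\Psi_6(\sigma)$, the function $\Psi_6$ is increasing on $(0,1)$, and $\sigma\lesssim\Gamma$. The left side of \eqref{eq:T2} is $O(\norm w)$, so \eqref{eq:w} completes the proof.
\end{proof}

The next proposition is not needed for Theorem~\ref{thm:main}. It shows that $\Psi_n$ cannot be replaced by $o(\Psi_n)$.

\begin{proposition}\label{prop:sharp}
There are positive functions $u_\eps$ such that, as $\eps\to0$,
\[
\norm{u_\eps-H_0-B_{0,\eps}}\to0,\qquad \Gamma(u_\eps)\to0,\qquad \dist_{H^1_\lambda}(u_\eps,\cM(\eps_0))\gtrsim\Psi_n(\Gamma(u_\eps)).
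\]
\end{proposition}

\begin{proof}
Take $z=\xi=0$. In each case below, $\norm{u_\eps-\Sigma}\to0$. To compute the distance, it is enough to consider competitors $\Sigma'\in\cM(\eps_0)$ with $\norm{u_\eps-\Sigma'}\le\norm{u_\eps-\Sigma}$. We mark their data by primes. Then $\norm{\Sigma'-\Sigma}\to0$, and we claim that
\begin{equation}\label{eq:comp}
\eps'\sim\eps,\qquad h'\sim1 .
\end{equation}
Viewed as a function on $\HH^n$, the sum $\Sigma$ is $O(\eps^{-m})$, and $\Sigma^{2^*}$ has integral at least $c>0$ over the ball of radius $\eps$ about $\xi$. The integral of $(\Sigma')^{2^*}$ over that ball is then at least $c/2$, while $\Sigma'=O((\eps')^{-m})$. Thus $\eps'\lesssim\eps$. Exchanging the roles gives $\eps\lesssim\eps'$. It also gives $\xi'\to0$, because $\Sigma$ is uniformly bounded on $\HH^n$ away from the origin. By (A), $H'\weakto H\ne0$, so $z'$ stays bounded. This proves \eqref{eq:comp}.

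Since $\cR$ is Lipschitz on bounded sets,
\begin{equation}\label{eq:Lip}
\norm{u_\eps-\Sigma'}\gtrsim|\Gamma(u_\eps)-\Gamma(\Sigma')| .
\end{equation}
We choose $u_\eps$ so that the two residuals have different orders.

For $n\ne6$, let $u_\eps=\Sigma+\sqrt\delta\,H$. By \eqref{eq:exp} and Proposition~\ref{prop:Theta}, $\Gamma(u_\eps)\sim\sqrt\delta$, whereas $\Gamma(\Sigma')\lesssim\sigma'\lesssim\delta$. Now apply \eqref{eq:Lip}.

For $n=6$, let $u_\eps=\Sigma+\psi$ with $\psi=\cP^{-1}(2HB)$, as in \cite{WYY}. Then $\norm\psi=\dnorm M\to0$. The representative $H$ is bounded, so \eqref{eq:G} and Lemma~\ref{lem:B} give
\[
0\le\psi\lesssim E\lesssim\delta^2(\delta+|x|)^{-2}\lesssim(\delta+|x|)^2U .
\]
Consequently $\cR(u_\eps)=U^2-B^2-2\Sigma\psi-\psi^2=O(UE+E)$. Taking the $L^{3/2}$ norm gives $\Gamma(u_\eps)\lesssim\delta^2$.

On the other hand, center the ball at $\xi'$. The same bound for $E'$ shows that $B'\ge U'/2$ in a fixed neighborhood of the origin, and $H'\sim1$ there by \eqref{eq:comp}. Hence the function $\phi=\chi/((\delta')^2+|x|^2)$ satisfies $\norm\phi\lesssim\Lambda$ and $\int M'\phi\gtrsim\delta^2\Lambda^2$. By \eqref{eq:UE},
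\[
\Gamma(\Sigma')\ge\dnorm{M'}-C\delta^2\gtrsim\delta^2\Lambda .
\]
Thus \eqref{eq:Lip} gives $\norm{u_\eps-\Sigma'}\gtrsim\delta^2\Lambda\gtrsim\Psi_6(\Gamma(u_\eps))$.
\end{proof}

\end{document}
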